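\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\overline{\boldsymbol{F}}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\co}{\boldsymbol{c}}
\newcommand{\QMax}{\operatorname{QMax}}
\newcommand{\stf}{{\star_{\!f}}}
\newcommand{\stt}{{\widetilde{\star}}}
\newcommand{\sus}{{\blacktriangle^{\!\star}}}
\newcommand{\susT}{{\blacktriangle^{\!\star}_T}}
\newcommand{\cw}{{\boldsymbol{\curlywedge}}}

\begin{document}

\title[The largest polynomial extension of a semistar operation]
{A short construction of the largest strict polynomial extension of a semistar operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Fontana and Park proved that every semistar operation $\star$ of an
integral domain $D$ has a largest strict extension to $D[X]$, given by a
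formula involving contents. We give a simpler proof of their theorem, including
its version relative to an overring. The formula is recognized as an
intersection of scalar multiples of the modules $F[X]$ with $F=F^\star$, after
which a single comparison of coefficients is all that has to be checked. As an
application, we obtain short proofs of their theorems on the finite-type, the
stable and the smallest strict extensions.
\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $D$ is an integral domain, $K$ is its quotient field and $X$ is an
indeterminate. We write $\FF(D)$ for the set of nonzero $D$-submodules of $K$,
and $\f(D)$ for the set of finitely generated ones. A \emph{semistar operation}
of $D$ \cite{OM} is a self-map $E\mapsto E^\star$ of $\FF(D)$ satisfying, for
$0\neq x\in K$ and $E,F\in\FF(D)$:
\begin{enumerate}
\item[$(\star_1)$] $(xE)^\star=xE^\star$;
\item[$(\star_2)$] $E^\star\subseteq F^\star$ whenever $E\subseteq F$;
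\item[$(\star_3)$] $E\subseteq E^\star=(E^\star)^\star$.
\end{enumerate}
It is a \emph{(semi)star operation} if $D^\star=D$. The notation
$\star'\leq\star$ means that $E^{\star'}\subseteq E^\star$ for all $E$. An
empty intersection of modules is understood to be the ambient quotient field.

For a polynomial or a set of polynomials $A$ in $K[X]$, the \emph{content}
$\co(A)$ is the $D$-module generated by all the coefficients occurring in $A$.
For $A,B\in\FF(D[X])$, we put $(B:A):=\{z\in K(X)\mid zA\subseteq B\}$. A
semistar operation $\bigstar$ of $D[X]$ is an \emph{extension} of $\star$ if
$(E[X])^\bigstar\cap K=E^\star$ for every $E\in\FF(D)$. It is a \emph{strict
extension} if $(E[X])^\bigstar=E^\star[X]$ for every $E\in\FF(D)$.

The remaining notions are needed only in Section 3. The rule
$$E^\stf:=\bigcup\{G^\star\mid G\in\f(D),\ G\subseteq E\}$$
defines a semistar operation $\stf$, and $\star$ is \emph{of finite type} if
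$\star=\stf$. It is \emph{stable} if it commutes with finite intersections. We
call an ideal $I$ of $D$ \emph{$\stf$-dense} if $I\neq(0)$ and $1\in I^\stf$.
Let $\QMax^\stf(D)$ be the set of maximal members among the nonzero proper
ideals $I$ with $I^\stf\cap D=I$. These members are prime, and a nonzero ideal
is $\stf$-dense if and only if it lies in none of them \cite[page 4781]{FL}. Set
\begin{equation}\label{tilde}
E^\stt:=\bigcap_{Q\in\QMax^\stf(D)}ED_Q
=\{u\in K\mid (E:_Du)\mbox{ is $\stf$-dense}\},
\end{equation}
where $(E:_Du):=\{d\in D\mid du\in E\}$. Then $\stt$ is a stable semistar
operation of finite type, $\stt\leq\stf\leq\star$, and $\stt=\star$ whenever
$\star$ is stable and of finite type \cite[Corollary 3.9(2)]{FH}. Both
$\star\mapsto\stf$ and $\star\mapsto\stt$ preserve the order.

\smallskip

Chang and Fontana constructed polynomial extensions of stable operations of
finite type \cite{CF} and of operations defined by families of overrings
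\cite{CF2011}. The general case was settled by Chang, Fontana and Park
\cite[Theorem 2.1]{CFP}, who wrote down a formula for the largest strict
extension and verified its properties by calculating with contents. We know of
no other proof in the literature. The purpose of this note is to show that
those calculations can be avoided.

The method is the classical one of specifying a closure operation by a family
of closed sets. For semistar operations it appears in the divisorial closures
$v(B):A\mapsto(B:(B:A))$ \cite[Example 1.8(a)]{Pi} and in the work of Elliott,
who describes all semistar operations by their closed modules
\cite[Proposition 2.4]{E2} and as infima of the operations $v(B)$
\cite[Proposition 13.8]{E1}. Our contribution is to identify the family that
underlies the formula of \cite{CFP} and to argue with that family alone.

\smallskip

In Section 2, we prove the main theorem of \cite{CFP} from the definitions,
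without using any other result. In Section 3, we use the same description to
reprove the other three theorems of that paper
\cite[Theorems 2.3, 3.5 and 3.9]{CFP}. We close with an example answering the
two questions in \cite[Remark 3.4]{CFP}.

\section{The Largest Strict Extension of a Semistar Operation}

This section contains the whole proof of the main theorem. The statement is
that of \cite[Theorem 2.1]{CFP}, except that the maximality in (4) is asserted
for every $T$, and not only for $T=K$.

\begin{theorem}\label{main}
Let $\star$ be a semistar operation of $D$ and let $T=T^\star$ be an overring
of $D$. For $A\in\FF(D[X])$, put
$$A^\susT:=\bigcap\{z^{-1}\co(zA)^\star[X]\mid 0\neq z\in(T[X]:A)\},$$
so that $A^\susT=K(X)$ when $(T[X]:A)=(0)$. Then:
\begin{enumerate}
\item The map $\susT$ is a semistar operation of $D[X]$.
\item It is a (semi)star operation whenever $\star$ is one.
\item For overrings $T'\subseteq T''$ of $D$, both fixed by $\star$, we have
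$\blacktriangle^{\!\star}_{T''}\leq\blacktriangle^{\!\star}_{T'}$.
\item $\susT$ is the largest semistar operation $\bigstar$ of $D[X]$ such that
$(E[X])^\bigstar=E^\star[X]$ for all $E\in\FF(D)$ with $E\subseteq T$. In
particular, $\sus:=\blacktriangle^{\!\star}_K$ is the largest strict extension
of $\star$ to $D[X]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a $D[X]$-module \emph{$T$-basic} if it has the form $z^{-1}F[X]$, with
$0\neq z\in K(X)$, $F\in\FF(D)$ and $F=F^\star\subseteq T$. Such a module
contains $A$ exactly when $z\in(T[X]:A)$ and $\co(zA)\subseteq F$. For a given
nonzero $z\in(T[X]:A)$, the least such $F$ is $\co(zA)^\star$, which lies in
$T^\star=T$. Hence
\begin{equation}\label{hull}
A^\susT=\bigcap\{B\mid B\mbox{ is $T$-basic and }A\subseteq B\}.
\end{equation}

(1) By \eqref{hull}, the map preserves inclusions and $A\subseteq A^\susT$. It
is idempotent because $A$ and $A^\susT$ lie in the same $T$-basic modules. It
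satisfies $(\star_1)$ because multiplication by a nonzero element of $K(X)$
permutes the $T$-basic modules.

(2) If $D^\star=D$, then $D[X]$ is $T$-basic.

(3) Every $T'$-basic module is $T''$-basic.

(4) Let $E\in\FF(D)$, $E\subseteq T$, and let $B=z^{-1}F[X]$ be $T$-basic. Then
\begin{equation}\label{key}
E\subseteq B\quad\Longrightarrow\quad E^\star\subseteq B.
\end{equation}
Indeed, $zE\subseteq F[X]$ says that $z$ is a polynomial and that
$aE\subseteq F$ for each nonzero coefficient $a$ of $z$; in that case
$aE^\star=(aE)^\star\subseteq F$. So $E^\star[X]$ is the least $T$-basic module
containing $E[X]$, and therefore equals $(E[X])^\susT$. Finally, any $\bigstar$
as in (4) fixes every $T$-basic module $B$, by $(\star_1)$. Thus $A\subseteq B$
implies $A^\bigstar\subseteq B$, and $\bigstar\leq\susT$.
\end{proof}

\begin{remark}\rm
(a)\, The proof in \cite{CFP} goes through five claims. It first evaluates the
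formula on the modules $E[X]$, by computing $\co(zE[X])$ and estimating its
$\star$-closure. Idempotence is derived from that evaluation together with two
of the other axioms, and maximality takes a further calculation. Above,
(1)--(3) and the upper bound in (4) are formal consequences of \eqref{hull} and
do not depend on the evaluation. Contents serve only to translate the formula
into \eqref{hull}. The comparison of coefficients \eqref{key} is what remains
of Claim 1 of the original proof.

(b)\, Since $(B:(B:A))$ is the intersection of the nonzero scalar multiples of
$B$ that contain $A$, formula \eqref{hull} says that $\susT$ is the infimum of
the divisorial closures $v(F[X])$, where $F=F^\star\subseteq T$.
\end{remark}

\section{Finite-Type, Stable and Smallest Strict Extensions}

We now apply \eqref{hull} and \eqref{key} to the other theorems of \cite{CFP}.
Their original proofs use the Dedekind--Mertens lemma, a result on maximal
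$t$-ideals of polynomial rings, and several results of \cite{CF2011}. In place
of these we need one lemma. It is a form of McCoy's theorem on zero divisors
\cite{Mc}, and the proof is the well-known minimal degree argument \cite{Sc}.
From now on, \emph{basic} means $K$-basic, $\Delta:=\QMax^\stf(D)$, and
$D_Q(X):=D[X]_{Q[X]}$ for $Q\in\Delta$.

\begin{lemma}\label{mccoy}
Let $F=F^\stt\in\FF(D)$ and let $g\in D[X]$ have $\stf$-dense content. If
$z\in K[X]$ and $zg\in F[X]$, then $z\in F[X]$.
\end{lemma}

\begin{proof}
Write $g=\sum g_iX^i$. Suppose that $z$ is a counterexample of least degree,
with leading term $uX^n$. If all the $g_iz$ were in $F[X]$, then
$z\in F^\stt[X]=F[X]$ by \eqref{tilde}. So there is a largest $j$ with
$g_jz\notin F[X]$. The coefficient of $X^{n+j}$ in $zg$ is then congruent to
$g_ju$ modulo $F$, whence $g_ju\in F$. But now $g_jz-g_juX^n$ is a
counterexample of smaller degree.
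\end{proof}

The next statement combines \cite[Theorems 2.3 and 3.9]{CFP}. The use of the
ideal $(a,g)$ below, and the order argument for maximality, are taken from that
paper.

\begin{theorem}\label{stable}
Let $\star$ be a semistar operation of $D$. Then:
\begin{enumerate}
\item Among the strict extensions of $\stf$ of finite type, the largest is
$(\sus)_f=(\blacktriangle^{\stf})_f$.
\item $A^{\widetilde{\sus}}=AK[X]\cap\bigcap_{Q\in\Delta}AD_Q(X)$ for every
$A\in\FF(D[X])$.
\item Among the stable strict extensions of $\stt$ of finite type, the largest
is $\widetilde{\sus}=\widetilde{\blacktriangle^{\stt}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A module fixed by $\star$ is fixed by $\stf$ and by $\stt$. Hence \eqref{hull}
gives $\blacktriangle^{\stf}\leq\sus$ and $\blacktriangle^{\stt}\leq\sus$.

\smallskip

{\bf Claim.} {\sl An ideal $I$ of $D[X]$ is $(\sus)_f$-dense if and only if
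$I\cap D\neq(0)$ and $\co(I)$ is $\stf$-dense. In that case, some $g\in I$ has
$\stf$-dense content.}

Suppose that $1\in J^\sus$ for a nonzero finitely generated ideal
$J\subseteq I$. The modules $JK[X]$ and $\co(J)^\star[X]$ contain $J$ and are
basic, the first because $K[X]$ is a principal ideal domain. So both contain
$1$. Thus $J\cap D\neq(0)$ and $1\in\co(J)^\star\subseteq\co(I)^\stf$.

Conversely, let $0\neq a\in I\cap D$ and let $\co(I)$ be $\stf$-dense. Choose
$h_1,\dots,h_r\in I$ such that $\sum\co(h_i)$ is $\stf$-dense. For large $N$,
this sum is the content of $g:=\sum X^{iN}h_i\in I$. If a basic module
$z^{-1}F[X]$ contains $a$ and $g$, then $z\in K[X]$ and $zg\in F[X]$, so the
module contains $1$ by Lemma \ref{mccoy}. Hence $1\in(a,g)^\sus$, and the Claim
is proved.

\smallskip

(1) Each finitely generated submodule of $E[X]$ lies in some $G[X]$ with
$G\in\f(D)$ and $G\subseteq E$. So
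$(E[X])^{(\sus)_f}=\bigcup_G G^\star[X]=E^\stf[X]$, which is strictness. If
$\bigstar$ is any strict extension of $\stf$ of finite type, then Theorem
\ref{main}(4) gives
$$\bigstar=\bigstar_f\leq(\blacktriangle^{\stf})_f\leq(\sus)_f.$$
This proves maximality, and the choice $\bigstar=(\sus)_f$ gives the stated
equality.

(2) Let $u\in K(X)$ and $I:=(A:_{D[X]}u)$. By \eqref{tilde} for $D[X]$, we have
$u\in A^{\widetilde{\sus}}$ if and only if $I$ is $(\sus)_f$-dense. Now
$I\cap D\neq(0)$ means that $u\in AK[X]$, while $\co(I)\not\subseteq Q$ means
that $u\in AD_Q(X)$. The Claim gives the formula.

(3) By (2), $E^\stt[X]\subseteq(E[X])^{\widetilde{\sus}}\subseteq K[X]$. Let
$u$ belong to the middle module. The Claim, applied to $(E[X]:_{D[X]}u)$, gives
$g\in D[X]$ of $\stf$-dense content with $ug\in E[X]\subseteq E^\stt[X]$. By
Lemma \ref{mccoy}, $u\in E^\stt[X]$. So $\widetilde{\sus}$ is a strict
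extension of $\stt$. Any stable strict extension $\bigstar$ of $\stt$ of finite
type satisfies
$\bigstar=\widetilde{\bigstar}\leq\widetilde{\blacktriangle^{\stt}}\leq\widetilde{\sus}$,
and we conclude as in (1).
\end{proof}

The largest strict extension came from the basic modules. The smallest comes
from all the modules that share their property \eqref{key}. Call
$B\in\FF(D[X])$ \emph{$\star$-saturated} if $E\subseteq zB$ implies
$E^\star\subseteq zB$, for all $E\in\FF(D)$ and $0\neq z\in K(X)$. The
following contains \cite[Proposition 3.1 and Theorem 3.5]{CFP}.

\begin{theorem}\label{smallest}
Let $\star$ be a semistar operation of $D$. For $A\in\FF(D[X])$, let
$A^{\cw^\star}$ be the intersection of the $\star$-saturated modules containing
$A$. Then:
\begin{enumerate}
\item $\cw^\star$ is the smallest extension of $\star$ to $D[X]$, and it is
strict.
\item $A^{\cw^\stt}=AK[X]\cap\bigcap_{Q\in\Delta}AD_Q[X]$. The term $AK[X]$
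can be omitted if $\Delta\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Nonzero scalars permute the $\star$-saturated modules, so $\cw^\star$ is a
semistar operation, as in Theorem \ref{main}(1). By \eqref{key} with $T=K$, the
module $E^\star[X]$ is $\star$-saturated. It lies in every $\star$-saturated
module containing $E[X]$, so $\cw^\star$ is a strict extension. If $\bigstar$
is any extension of $\star$, then $E\subseteq zA^\bigstar$ implies
$E^\star\subseteq(E[X])^\bigstar\subseteq zA^\bigstar$. Thus $A^\bigstar$ is
$\star$-saturated, and $\cw^\star\leq\bigstar$.

(2) The modules $AK[X]$ and $AD_Q[X]$ are $\stt$-saturated, because $E^\stt$
lies in $EK$ and in $ED_Q$. This gives one inclusion. For the other, let
$u\neq0$ belong to all these modules. Then $I:=(A:_Du)$ is nonzero and lies in
no $Q\in\Delta$, so $1\in I^\stt$. If $B\supseteq A$ is $\stt$-saturated, then
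$I\subseteq u^{-1}B$, whence $1\in u^{-1}B$ and $u\in B$.
\end{proof}

\begin{remark}\rm
It is left open in \cite[Remark 3.4]{CFP} whether the inequalities
$\cw^\stf\leq(\cw^\star)_f$ and $\cw^\stt\leq\widetilde{\cw^\star}$ can be
strict. Both can. Let $D$ be the ring of entire functions of a complex variable
$s$, and let $\star$ be the $v$-operation, $E^\star=(D:_K(D:_KE))$. Finitely
generated ideals of $D$ are principal \cite{He}. So $\stf$ and $\stt$ are the
identity operation of $D$, and $\cw^\stf=\cw^\stt$ is the identity operation of
$D[X]$.

By the Weierstrass product theorem, there is $a\in D$ with a zero of order $n$
at each positive integer $n$ and no other zeros. Put $b:=\sin\pi s$ and
$J:=(a,1-bX)D[X]$. If $1\in J$, then the substitution $X=1/b$ shows that $a$
divides a power of $b$. This is impossible, because the zeros of $b$ are
simple. Hence $1\notin J$.

For $k\geq1$, let $a_k:=a/\prod_{n=1}^k(s-n)^n\in D$. Then $a$ divides
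$a_kb^k$, so
$$a_k=a_k(1-b^kX^k)+a_kb^kX^k\in I:=J\cap D.$$
The $a_k$ have no common zero, so an element of $(D:_KI)$ has no pole. Thus
$(D:_KI)=D$ and $1\in I^\star\subseteq J^{\cw^\star}$. Since $J$ is finitely
generated, its closures under $(\cw^\star)_f$ and $\widetilde{\cw^\star}$ both
contain $1$. Therefore neither of these operations is the identity.
\end{remark}

\end{document}
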